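\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf a}
\newcommand{\B}{\mathsf b}
\newcommand{\C}{\mathsf c}
\newcommand{\D}{\mathsf d}
\newcommand{\U}{\mathsf u}
\newcommand{\V}{\mathsf v}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title[Two-line representation for open ASEP]{A two-line representation for open ASEP\\ with arbitrary boundary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

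\begin{document}

\begin{abstract}
We represent the stationary measure of the five-parameter asymmetric simple exclusion process on a segment as a marginal of an explicit probability measure on pairs of Bernoulli paths. The formula holds in the fan and shock regions, with no relation imposed on the rates, and it extends to the symmetric and reverse-bias cases. We deduce that if both boundary densities lie in $(0,1)$, then the stationary probability of every configuration agrees with its totally asymmetric counterpart up to a factor that is bounded uniformly in the configuration and in the size of the system. As applications, we obtain the fluctuations of the height function near the triple point and its large deviation principle, both without Liggett's condition.
\end{abstract}
\maketitle

\section{Introduction}
The open asymmetric simple exclusion process (ASEP) is a Markov chain on $\Omega=\{0,1\}^N$ that describes particles on the sites $1,\dots,N$, with at most one particle per site. A particle jumps to a vacant right neighbor at rate $1$ and to a vacant left neighbor at rate $q$. At site $1$, particles are created at rate $\alpha$ and removed at rate $\gamma$. At site $N$, they are removed at rate $\beta$ and created at rate $\delta$. Except in Section \ref{Sec:rest}, we assume that $\alpha,\beta>0$, $\gamma,\delta\ge0$ and $0\le q<1$. The chain then has a unique stationary measure $\mu_N$. The totally asymmetric process (TASEP) is the case $q=\gamma=\delta=0$.

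The measure $\mu_N$ can be computed by the matrix method \cite{DEHP}, through Askey--Wilson polynomials \cite{USW}, or from staircase tableaux \cite{CW}. For asymptotic questions it is useful to write it as a marginal of a pair of reweighted random walks. Path descriptions of this kind appear in \cite{DEL,BLD23}, and two-layer Gibbs measures for polymers on a strip were constructed in \cite{BCY}. Bryc and Zatitskii \cite{BZ} proved a two-line representation for TASEP with $\alpha,\beta\le1$, which has since been extended in two directions. Bryc \cite{Bryc} allowed $q>0$ under Liggett's condition $\gamma=q(1-\alpha)$, $\delta=q(1-\beta)$. Hegde and Yang \cite{HY}, using the matrices of Enaud and Derrida \cite{ED}, allowed general rates, but only in the fan region. The recent results of Schmid and Yang \cite{SY1,SY2,SYKPZ} in the shock region are built on \cite{Bryc}, and they assume Liggett's condition for that reason; see the discussion in \cite{SY3}. Here we give one representation that holds for all rates.

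We use the standard parameters $\A,\B\ge0$ and $\C,\D\in(-1,0]$, which are uniquely determined by
\begin{equation}\label{param}
\alpha=\frac{1-q}{(1+\A)(1+\C)},\qquad \beta=\frac{1-q}{(1+\B)(1+\D)},\qquad \gamma=-\A\C\alpha,\qquad \delta=-\B\D\beta .
\end{equation}
The boundary densities are $\rho_\A=1/(1+\A)$ and $\rho_\B=\B/(1+\B)$. The \emph{fan region} is $\A\B<1$, the \emph{shock region} is $\A\B>1$, and Liggett's condition reads $\C=\D=-q$. Throughout,
\[
\theta=\C\D\in[0,1),\qquad (z;q)_n=\prod_{j=0}^{n-1}(1-zq^j),\qquad 0^0=1 .
\]

The \emph{height function} of $\vv\tau\in\Omega$ is $H_N(j)=\tau_1+\dots+\tau_j$, $0\le j\le N$. Let $\calS$ be the set of all height functions. We identify a pair of lines $(\vv s_1,\vv s_2)\in\calS\times\calS$ with the pair $(\vv\tau,\vv\xi)\in\Omega\times\Omega$ of their increments, and we write $\PP_{\mathrm{rw}}$ for the uniform law on $\calS\times\calS$. Put
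\[
x_j=s_1(j)-s_2(j),\qquad y_j=x_j-\min_{0\le i\le N}x_i,\qquad y^*=\max_{0\le j\le N}y_j ,
\]
and let $m$ be the first index with $y_m=0$. To each step $k=1,\dots,N$ we attach a number
\begin{equation}\label{t-def}
t_k=w_k\,q^{\min(y_{k-1},y_k)},\qquad\text{where $w_k$ is given by}\qquad
\begin{array}{c|cccc}
(\tau_k,\xi_k)&(0,0)&(1,1)&(1,0)&(0,1)\\ \hline
k\le m&-\C&-\D&q&\theta\\
k>m&-\C&-\D&\theta&q
\end{array}
\end{equation}
In words, if $y$ is read outward from its minimum at $m$, then ascents have $w_k=\theta$ and descents have $w_k=q$. With $e_j$ denoting the elementary symmetric polynomials, define
\begin{equation}\label{W-def}
W(z)=\frac1{(\theta;q)_N}\sum_{j=0}^N(-1)^je_j(t_1,\dots,t_N)\,(z;q)_j\,(\theta zq^j;q)_{N-j}.
\end{equation}
This polynomial depends on the pair of lines and on $\C,\D,q$, but not on $\A,\B$. The \emph{two-line ensemble} is
\begin{equation}\label{TLE}
\PP_{\mathrm{TLE}}(\vv s_1,\vv s_2)=\frac1Z\,Q(\vv s_1,\vv s_2),\qquad Q(\vv s_1,\vv s_2)=\A^{y_0}\B^{y_N}\,W(\A\B),
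\end{equation}
where $Z$ is the sum of $Q$ over $\calS\times\calS$. For $\C=\D=q=0$ we have $W=1$, and \eqref{TLE} is the ensemble of \cite{BZ}.

\begin{theorem}\label{T1}
Let $\A,\B\ge0$, $\C,\D\in(-1,0]$ and $q\in[0,1)$. For every pair of lines, $W$ has nonnegative coefficients, $W(0)>0$ and $W(1)=1$. Thus $\PP_{\mathrm{TLE}}$ is a probability measure. Its top line has the law of the stationary height function of the ASEP with rates \eqref{param}:
\begin{equation}\label{marg}
\mu_N(\vv\tau)=\sum_{\vv s_2\in\calS}\PP_{\mathrm{TLE}}(\vv s_1,\vv s_2),\qquad \vv\tau\in\Omega .
\end{equation}
\end{theorem}

\begin{remark}
The theorem includes the singular cases $\A\B\C\D q^k=1$, in which the usual matrix method breaks down \cite{MS,BS}. In Section \ref{Sec:rest} we extend it to $q\ge1$ and to $\alpha\beta=0$. It then covers every irreducible ASEP with two open ends.
\end{remark}

Our second result says that $\C,\D,q$ change each stationary probability by at most a bounded factor. Let $\mu_N^0$ be the stationary measure of the TASEP with the same $\A,\B$ and with $\C=\D=q=0$.

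\begin{theorem}\label{T2}
Let $\A,\B>0$ and $q\in[0,1)$. There is a constant $C=C(\A,\B,q)$ such that
\begin{equation}\label{comp}
C^{-1}\mu_N^0(\vv\tau)\le\mu_N(\vv\tau)\le C\mu_N^0(\vv\tau)
\end{equation}
for all $\C,\D\in(-1,0]$, all $N\geq 1$ and all $\vv\tau\in\{0,1\}^N$. If $\A\B>1$, then \eqref{comp} also holds with $\mu_N^0$ replaced by the following mixture of Bernoulli shock measures:
\begin{equation}\label{mix}
\vv\tau\mapsto\sum_{i=0}^N\varpi_i\prod_{j\le i}\frac{\A^{1-\tau_j}}{1+\A}\prod_{j>i}\frac{\B^{\tau_j}}{1+\B},\qquad
\varpi_i\propto\Big(\frac{\B(1+\A)^2}{\A(1+\B)^2}\Big)^i,\quad \sum_{i=0}^N\varpi_i=1 .
\end{equation}
\end{theorem}

The assumption $\A,\B>0$ cannot be dropped; see Remark \ref{Rem:a=0}. To our knowledge, \eqref{comp} is new even under Liggett's condition, and even in the fan region.

Theorem \ref{T1} is proved in Section \ref{Sec:T1}. Theorem \ref{T2} is proved in Section \ref{Sec:T2}, where we also locate the zeros of $W$ and derive an estimate for $W$ that is uniform in the pair of lines. Section \ref{Sec:Appl} contains two applications of that estimate. Theorem \ref{T:fluct} gives convergence of the height function to the stationary measures of the open KPZ equation and of the conjectural open KPZ fixed point, for all real boundary parameters and arbitrary $\C,\D$. Theorem \ref{T:LDP} proves the large deviation principle predicted in \cite{DLS} for general rates, including the shock region. Section \ref{Sec:old} relates our formulas to earlier ones.

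\section{Proof of Theorem \ref{T1}}\label{Sec:T1}
The starting point is a known formula for the fan region. It contains a sum over the vertical distance between the lines, which diverges when $\A\B\ge1$. This sum is easy to continue analytically, and the main point is that the continuation is positive.

Given $\vv\tau$, call a sequence $(h_0,\dots,h_N)$ of nonnegative integers \emph{admissible} if $h_k-h_{k-1}=\tau_k-\xi_k$ for some $\vv\xi\in\Omega$. Admissible sequences are in bijection with pairs $(\vv\xi,n)$, $n\ge0$, through $h_j=n+y_j$. Let $v(n)=(\theta;q)_n/(q;q)_n$.

\begin{lemma}[{\cite{ED}; see \cite[Theorem 2.5]{HY}}]\label{L:ED}
If $\A\B<1$, then $\mu_N(\vv\tau)$ is proportional to the sum over admissible sequences of
\begin{equation}\label{EDw}
\A^{h_0}\B^{h_N}v(h_N)\prod_{k=1}^Ng_k,\qquad
g_k=\begin{cases}
1+\C q^{h_k},&(\tau_k,\xi_k)=(0,0),\\
1+\D q^{h_k},&(\tau_k,\xi_k)=(1,1),\\
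1-q^{h_k},&(\tau_k,\xi_k)=(1,0),\\
1-\theta q^{h_k},&(\tau_k,\xi_k)=(0,1).
\end{cases}
\end{equation}
\end{lemma}

\subsection{The key identity and positivity}
For real numbers $t_1,t_2,\dots$, let $W_k$ be the polynomial \eqref{W-def} with $N$ replaced by $k$. In particular, $W_0=1$.

\begin{lemma}\label{L:key}
For $0\le z<1$,
\begin{equation}\label{series}
\sum_{n=0}^\infty v(n)z^n\prod_{i=1}^k(1-t_iq^n)=\frac{(\theta;q)_k(\theta zq^k;q)_\infty}{(z;q)_\infty}\,W_k(z).
\end{equation}
Moreover, for $k\ge1$ and all $z$,
\begin{equation}\label{rec}
(1-\theta q^{k-1})W_k(z)=(1-\theta q^{k-1}z)W_{k-1}(z)-t_k(1-z)W_{k-1}(qz).
\end{equation}
\end{lemma}
\begin{proof}
Expand the product as $\sum_j(-1)^je_j(t_1,\dots,t_k)q^{jn}$. By the $q$-binomial theorem \cite[(1.3.2)]{GR}, for $0\le j\le k$,
\[
\sum_{n=0}^\infty v(n)(zq^j)^n=\frac{(\theta zq^j;q)_\infty}{(zq^j;q)_\infty}=\frac{(\theta zq^k;q)_\infty}{(z;q)_\infty}\,(z;q)_j(\theta zq^j;q)_{k-j}.
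\]
This gives \eqref{series}. Its left side $F_k(z)$ satisfies $F_k(z)=F_{k-1}(z)-t_kF_{k-1}(qz)$. Substituting \eqref{series} and cancelling $(\theta;q)_{k-1}(\theta zq^k;q)_\infty/(z;q)_\infty$, we get \eqref{rec} on $[0,1)$. Both sides of \eqref{rec} are polynomials, so it holds for all $z$.
\end{proof}

We return to the numbers \eqref{t-def}. Since $W$ is symmetric in them, we are free to reorder them.

\begin{lemma}\label{L:pos}
The numbers \eqref{t-def} can be reordered so that
\begin{equation}\label{order}
t_k=\theta q^{k-1}\quad (k\le y^*),\qquad\qquad \theta q^{y^*}\le t_k<1\quad (k>y^*).
\end{equation}
If $q>0$ and $\C,\D<0$, then also $\theta q^{y^*}<t_k$ for $k>y^*$. With this order, $W_{y^*}=1$, and $W(z)=\EE[z^{J}]$, where $J=J_N$ is the final state of the Markov chain $(J_k)_{y^*\le k\le N}$ that starts at $J_{y^*}=0$ and has transitions
\begin{equation}\label{chain}
\Pr(J_k=j+1\mid J_{k-1}=j)=1-\Pr(J_k=j\mid J_{k-1}=j)=\pi_k(j):=\frac{t_kq^j-\theta q^{k-1}}{1-\theta q^{k-1}} .
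\end{equation}
\end{lemma}
\begin{proof}
Follow $y$ from $m$ to a point where it equals $y^*$, moving left or right as needed. For each $l=1,\dots,y^*$, the first passage from level $l-1$ to level $l$ is an outward ascent, so it carries the number $\theta q^{l-1}$. Place these $y^*$ numbers first. Each remaining number is $w q^l$ with $l\le y^*$ and $w\in\{-\C,-\D\}$, or $\theta q^l$ with $l<y^*$, or $q^l$ with $1\le l\le y^*$. Since $\theta=|\C||\D|\le\min(|\C|,|\D|)$, this proves \eqref{order}. The same list gives the strict inequality.

If $W_{k-1}=1$ and $t_k=\theta q^{k-1}$, then \eqref{rec} gives $W_k=1$. Hence $W_{y^*}=1$. For $k>y^*$, the chain can be in state $j$ at time $k-1$ only if $j\le k-1-y^*$. For such $j$,
\[
\theta q^{k-1}\le\theta q^{y^*+j}\le t_kq^j<1,
\]
so $0\le\pi_k(j)<1$ and the chain is well defined. Finally, the linear map $W_{k-1}\mapsto W_k$ defined by \eqref{rec} sends $z^j$ to $(1-\pi_k(j))z^j+\pi_k(j)z^{j+1}$. By induction, $W_k(z)=\EE[z^{J_k}]$.
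\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The assertions about $W$ follow from Lemma \ref{L:pos}. Thus $Q\ge0$, and $Q>0$ when $\vv s_1=\vv s_2$, so $Z>0$.

Suppose first that $0<\A\B<1$, and consider an admissible sequence $h_j=n+y_j$, with the $t_k$ in their original order. For $k\le m$, comparison of \eqref{t-def} with \eqref{EDw} gives $g_k=1-t_kq^n$. Since $v(h+1)/v(h)=(1-\theta q^h)/(1-q^{h+1})$, multiplying $g_k$ by $v(h_k)/v(h_{k-1})$ interchanges the weights of up and down steps between levels $h$ and $h+1$. So $g_kv(h_k)/v(h_{k-1})=1-t_kq^n$ for $k>m$. As $h_m=n$, the weight \eqref{EDw} equals
\[
\A^{y_0}\B^{y_N}\,v(n)(\A\B)^n\prod_{k=1}^N(1-t_kq^n).
\]
By \eqref{series}, its sum over $n$ is $Q(\vv s_1,\vv s_2)$ times a positive constant that does not depend on the lines. So \eqref{marg} follows from Lemma \ref{L:ED}.

Now let $\Phi(\vv\tau)=\sum_{\vv s_2}Q(\vv s_1,\vv s_2)$, and let $\mathcal L$ be the generator of the ASEP. We have shown that
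\begin{equation}\label{stat}
\sum_{\vv\tau\in\Omega}\Phi(\vv\tau)\mathcal L(\vv\tau,\vv\tau')=0,\qquad\vv\tau'\in\Omega,
\end{equation}
when $0<\A\B<1$. For fixed $\C,\D,q$, the left side multiplied by $(1+\A)(1+\B)$ is a polynomial in $\A,\B$. Hence \eqref{stat} holds for all $\A,\B\ge0$, and the probability measure $\Phi/Z$ is stationary.
\end{proof}

\subsection{The remaining parameters}\label{Sec:rest}
If $q>1$, we reverse the order of the sites and divide all rates by $q$. This gives an ASEP with asymmetry $1/q$ and boundary rates $(\delta,\gamma,\beta,\alpha)/q$. So it remains to treat $q=1$ and $\alpha\beta=0$. With $\lambda_\A=(1+\C)/(1-q)$ and $\lambda_\B=(1+\D)/(1-q)$, formula \eqref{param} becomes
\[
\alpha=\frac{\rho_\A}{\lambda_\A},\quad\gamma=\frac{-\C(1-\rho_\A)}{\lambda_\A},\quad\beta=\frac{1-\rho_\B}{\lambda_\B},\quad\delta=\frac{-\D\rho_\B}{\lambda_\B},\qquad
\C=(1-q)\lambda_\A-1,\quad\D=(1-q)\lambda_\B-1 .
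\]
We now allow $q,\rho_\A,\rho_\B\in[0,1]$ and finite $\lambda_\A,\lambda_\B\in(0,1/(1-q)]$. This includes all nonnegative rates with $\alpha+\gamma>0$ and $\beta+\delta>0$.

As $q\uparrow1$ with $\lambda_\A,\lambda_\B$ fixed, the ratio $(1-w_k)/(1-q)$ tends to $\lambda_\A$, $\lambda_\B$, $\lambda_\A+\lambda_\B$ or $1$, according to whether $w_k$ is the entry $-\C$, $-\D$, $\theta$ or $q$ of \eqref{t-def}. So $(1-t_k)/(1-q)$ has a finite limit $t_k'>0$, and
\[
1-\pi_k(j)\to\frac{t'_k+j}{\lambda_\A+\lambda_\B+k-1}.
\]
These limits define the chain \eqref{chain} at $q=1$.

\begin{proposition}\label{P:rest}
Let $q\in[0,1]$, $\alpha+\gamma>0$, $\beta+\delta>0$, and suppose that the ASEP is irreducible. Then \eqref{marg} holds with $Q$ replaced by
\[
\widehat Q(\vv s_1,\vv s_2)=\EE\Big[\rho_\A^{N-J-y_0}(1-\rho_\A)^{J+y_0}\,\rho_\B^{J+y_N}(1-\rho_\B)^{N-J-y_N}\Big].
\]
\end{proposition}
\begin{proof}
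All exponents are nonnegative because $J\le N-y^*$. In the range of Theorem \ref{T1}, we have $\widehat Q=(\rho_\A(1-\rho_\B))^NQ$. By continuity, the marginal of $\widehat Q\ge0$ satisfies \eqref{stat} in the whole range. It remains to check that $\widehat Q$ is not identically zero.

The pairs $(\vv\tau,\vv\xi)=(\vv1,\vv0)$ and $(\vv0,\vv1)$ have weights $(\rho_\A\rho_\B)^N$ and $((1-\rho_\A)(1-\rho_\B))^N$. Both vanish only if $(\rho_\A,\rho_\B)$ is $(1,0)$ or $(0,1)$. In the first case, the pair $(\vv0,\vv0)$ has weight $\Pr(J=0)>0$. In the second case, it has weight $\Pr(J=N)=\prod_{k=1}^N\pi_k(k-1)$. Here $\alpha=\beta=0$, so $\gamma>0$ gives $\C<0$, and irreducibility gives $q>0$ or $N=1$. Therefore
$\pi_k(k-1)=|\C|(1+\D)q^{k-1}/(1-\theta q^{k-1})>0$ if $q<1$, and $\pi_k(k-1)=\lambda_\B/(\lambda_\A+\lambda_\B+k-1)>0$ if $q=1$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{Sec:T2}
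We first show that $W(\A\B)$ is comparable to a power of $\sum_jq^{y_j}$, or is controlled by one. We then bound that sum conditionally on an arbitrary top line.

\subsection{The zeros and the size of $W$}
The next lemma uses the interlacing induction that is classical for Eulerian polynomials.

\begin{lemma}\label{L:zeros}
If $0<q<1$ and $\C,\D<0$, then $W(z)=\prod_{i=1}^{N-y^*}\frac{z+\zeta_i}{1+\zeta_i}$ with $\zeta_i>0$ and $\zeta_i<q\zeta_{i+1}$.
\end{lemma}
\begin{proof}
Use the order \eqref{order} and start from $W_{y^*}=1$. Suppose that $W_{k-1}$ has such a factorization, of degree $n=k-1-y^*$, and let $f(x)=W_{k-1}(-x)$. By \eqref{rec}, $W_k(-x)$ is a positive multiple of
\[
\tilde f(x)=(1+\theta q^{k-1}x)f(x)-t_k(1+x)f(qx).
\]
We have $\tilde f(0)=(1-t_k)f(0)>0$. By the separation of the zeros, $f(q\zeta_i)$ has sign $(-1)^{i-1}$ and $f(\zeta_i/q)$ has sign $(-1)^i$. Hence both $\tilde f(\zeta_i)$ and $\tilde f(\zeta_i/q)$ have sign $(-1)^i$. The coefficient of $x^{n+1}$ in $\tilde f$ is the leading coefficient of $f$ times $q^n(\theta q^{y^*}-t_k)<0$, so it has sign $(-1)^{n+1}$. Therefore $\tilde f$ has a zero in each of the $n+1$ intervals
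\[
(0,\zeta_1),\quad(\zeta_1/q,\zeta_2),\quad\dots,\quad(\zeta_n/q,\infty),
\]
read as the single interval $(0,\infty)$ if $n=0$. These zeros satisfy $\tilde\zeta_i<\zeta_i<q\tilde\zeta_{i+1}$.
\end{proof}

For $0<q<1$, put $\eps=\log(1/q)$, $T=t_1+\dots+t_N$ and $\Lambda=W(1/q)$. At $z=1/q$ only the terms $j=0,1$ of \eqref{W-def} survive, so
\begin{equation}\label{Lambda}
\Lambda=\frac{q-\theta+(1-q)T}{q(1-\theta q^{N-1})}.
\end{equation}
Since $\pi_k(j)\le t_kq^j$, step $k$ of the chain increases the mean of $q^{-J_k}$ by at most $(1/q-1)t_k$. Thus
\begin{equation}\label{Lambda-bd}
1\le\Lambda\le1+(1/q-1)T .
\end{equation}

\begin{proposition}\label{P:size}
Let $0<q<1$, $z>0$ and $p=(\log z)/\eps$. For all $N$, all $\C,\D\in(-1,0]$ and all pairs of lines,
\begin{equation}\label{size}
|\log W(z)-p\log\Lambda|\le(2+|p|)\,|\log z| ,
\end{equation}
and
\begin{equation}\label{crude}
|\log W(z)|\le|\log z|\Big(3+\frac{|\log z|+\log(1+N\eps)}{\eps}\Big).
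\end{equation}
If $q=0$, then $|\log W(z)|\le|\log z|$.
\end{proposition}
\begin{proof}
Let $q>0$. By continuity we may assume that $\C,\D<0$. Lemma \ref{L:zeros} gives
\[
M(s):=\frac{d}{ds}\log W(e^s)=\sum_i\phi(s-\log\zeta_i),\qquad\phi(u)=\frac1{1+e^{-u}} .
\]
The function $\phi$ increases from $0$ to $1$, and for each $s$ the intervals $[s-\log\zeta_i,\,s+\eps-\log\zeta_i]$ are disjoint. Hence $M$ is nondecreasing and $M(s+\eps)-M(s)\le1$. It follows that
\[
|M(s)-M(s')|\le1+|s-s'|/\eps .
\]
Since $W(1)=1$, the mean value theorem gives $\log\Lambda=\eps M(s_0)$ and $\log W(z)=M(s_1)\log z$, with $0\le s_0\le\eps$ and $|s_1|\le|\log z|$. Then $|M(s_1)-M(s_0)|\le2+|p|$, which is \eqref{size}.

By \eqref{Lambda-bd}, $1\le\Lambda\le1+(e^\eps-1)N\le e^\eps(1+N\eps)$, so \eqref{crude} follows from \eqref{size}. If $q=0$, then $J\in\{0,1\}$ by \eqref{chain}, and $W(z)$ lies between $1$ and $z$.
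\end{proof}

In the rest of this section we fix $\A,\B>0$ and $\vv\tau\in\Omega$, and write $z=\A\B$. Let
\[
\Phi^0(\vv\tau)=\sum_{\vv\xi\in\Omega}\A^{y_0}\B^{y_N},\qquad Y(\nu)=\sum_{j=0}^N\nu^{y_j}\ge1 ,
\]
and let $\EE_{\vv\tau}$ denote expectation with respect to the law $\A^{y_0}\B^{y_N}/\Phi^0(\vv\tau)$ of $\vv\xi$. This is the conditional law of the bottom line in the TASEP ensemble.

\subsection{The shock region}
For $u>0$, let $\psi_j(u)=u^{\tau_j}(1+1/u)$, and put
\[
G(i)=\prod_{j\le i}\psi_j(1/\A)\prod_{j>i}\psi_j(\B),\qquad 0\le i\le N.
\]

\begin{lemma}\label{L:shock}
Let $z>1$, let $K\ge2$ be an integer, and let $\nu=z^{-1/K}$. There is $C=C(\A,\B,K)$ such that
\[
\EE_{\vv\tau}\big[Y(\nu)^K\big]\le C\qquad\text{and}\qquad\Phi^0(\vv\tau)\le\sum_{i=0}^NG(i)\le C\,\Phi^0(\vv\tau).
\]
\end{lemma}
\begin{proof}
Since $\A^{y_0}\B^{y_N}=\B^{x_N}z^{-\min x}$, we have $\A^{y_0}\B^{y_N}Y(\nu)^K=\B^{x_N}(\sum_i\nu^{x_i})^K$. The minimum has disappeared, so after the power is expanded, the sum over $\vv\xi$ factorizes:
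\begin{equation}\label{expand}
\Phi^0(\vv\tau)\,\EE_{\vv\tau}\big[Y(\nu)^K\big]=\sum_{\vv i\in\{0,\dots,N\}^K}\ \prod_{j=1}^N\psi_j(\B\nu^{n_j}),\qquad n_j=\#\{l:i_l\ge j\}.
\end{equation}
In the same way,
\begin{equation}\label{expand1}
\Phi^0(\vv\tau)\,\EE_{\vv\tau}[Y(1/z)]=\sum_{i=0}^NG(i).
\end{equation}

The function $s\mapsto\log\psi_j(e^s)=\tau_js+\log(1+e^{-s})$ is strictly convex, and $\B\nu^K=1/\A\ne\B$. Hence there is $\eta=\eta(\A,\B,K)\in(0,1)$ such that
\[
\psi_j(\B\nu^n)\le\eta\,\psi_j(1/\A)^{n/K}\psi_j(\B)^{1-n/K},\qquad0<n<K .
\]
For $n=0$ and $n=K$ there is equality without the factor $\eta$. We have $0<n_j<K$ exactly when $\min\vv i<j\le\max\vv i$. So, by the inequality of arithmetic and geometric means, the term of \eqref{expand} indexed by $\vv i$ is at most
\[
\eta^{\max\vv i-\min\vv i}\prod_{l=1}^KG(i_l)^{1/K}\le\eta^{\max\vv i-\min\vv i}\,\frac1K\sum_{l=1}^KG(i_l).
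\]
Let $C_1<\infty$ be the sum of $\eta^{\max\vv i-\min\vv i}$ over all $\vv i\in\mathbb Z^K$ with $i_1=0$. Summing over $\vv i$, and using \eqref{expand1} and $1/z\le\nu$, we get
\[
\EE_{\vv\tau}\big[Y(\nu)^K\big]\le C_1\EE_{\vv\tau}[Y(1/z)]\le C_1\EE_{\vv\tau}[Y(\nu)]\le C_1\big(\EE_{\vv\tau}\big[Y(\nu)^K\big]\big)^{1/K}.
\]
Thus $\EE_{\vv\tau}[Y(\nu)^K]\le C_1^{K/(K-1)}$. The second assertion follows from \eqref{expand1}, because $1\le Y(1/z)\le Y(\nu)^K$.
\end{proof}

\subsection{The fan region}
The second step of the next proof is a discrete form of the familiar inequality $\int f\,|(\log f)'|^4\le9\int f\,|(\log f)''|^2$.

\begin{lemma}\label{L:fan}
If $z<1$ and $0<q<1$, then $\EE_{\vv\tau}[Y(q)]\le C(\A,\B)(1-q)^{-4}$.
\end{lemma}
\begin{proof}
Let $\PP$ be the law on admissible sequences that is proportional to $\A^{h_0}\B^{h_N}$. Under $\PP$ we have $h_j=n+y_j$, where $n$ is independent of $\vv\xi$, $\PP(n=0)=1-z$, and $\vv\xi$ has the law used in $\EE_{\vv\tau}$. Therefore
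\begin{equation}\label{lift}
(1-z)\,\EE_{\vv\tau}[Y(q)]\le\sum_{i=0}^N\EE[q^{h_i}].
\end{equation}

For $h\ge0$, let $L_i(h)$ be the sum of $\A^{h_0}$ over admissible initial segments $(h_0,\dots,h_i)$ with $h_i=h$. Let $R_i(h)$ be the sum of $\B^{h_N}$ over admissible final segments $(h_i,\dots,h_N)$ with $h_i=h$. Both are positive, since constant sequences are admissible. Set $L_i(-1)=R_i(-1)=0$. Then $(h_i)$ is a Markov chain, and $P_i(h):=\PP(h_i=h)$ is proportional to $L_i(h)R_i(h)$. For $h\ge0$, define
\[
\ell_i(h)=\frac{L_i(h-1)}{L_i(h)},\qquad r_i(h)=\frac{R_i(h-1)}{R_i(h)},\qquad\sigma_i(h)=\ell_i(h)r_i(h)=\frac{P_i(h-1)}{P_i(h)} .
\]
Raising a segment by one unit shows that
\begin{equation}\label{avoid}
\B\,r_i(h)=\PP(h_j\ge1\text{ for all }j\ge i\mid h_i=h).
\end{equation}
In particular $0\le r_i\le1/\B$, and similarly $0\le\ell_i\le1/\A$. We write $\nabla f(h)=f(h+1)-f(h)$.

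\smallskip
\emph{Step 1.} We show that
\begin{equation}\label{QV}
\sum_{i=0}^N\EE\big[(\nabla\sigma_i(h_i))^2\big]\le C_2(\A,\B).
\end{equation}
The events in \eqref{avoid} increase with $i$, so $M_i=\B r_i(h_i)$ is a submartingale with values in $[0,1]$. Hence
\[
\sum_{i=1}^N\EE\big[\operatorname{Var}(M_i\mid h_{i-1})\big]\le\sum_{i=1}^N\big(\EE[M_i^2]-\EE[M_{i-1}^2]\big)\le1 .
\]
Given $h_{i-1}$, put $g=h_{i-1}+\tau_i-1$. Then $h_i=g$ if $\xi_i=1$ and $h_i=g+1$ if $\xi_i=0$, with odds $R_i(g):R_i(g+1)$. So $\PP(\xi_i=0\mid h_{i-1})\ge\B/(1+\B)$, and
\[
\EE\big[\operatorname{Var}(M_i\mid h_{i-1})\big]\ge\frac{\B^3}{1+\B}\,\EE\big[\mathbf 1_{\{\xi_i=1\}}(\nabla r_i(h_i))^2\big].
\]
Given $h_i=h$, the odds of $\xi_i=1$ against $\xi_i=0$ are $L_{i-1}(h+1-\tau_i):L_{i-1}(h-\tau_i)$. So $\PP(\xi_i=1\mid h_i)\ge\A/(1+\A)$. Adding the term $i=0$, we obtain
\[
\sum_{i=0}^N\EE\big[(\nabla r_i(h_i))^2\big]\le\frac1{\B^2}+\frac{(1+\A)(1+\B)}{\A\B^3}.
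\]
The reversed sequence $(h_{N-j})_j$ is admissible for the configuration $(1-\tau_{N+1-j})_j$, with the roles of $\A$ and $\B$ exchanged. Thus the same bound, with $\A$ and $\B$ exchanged, holds for $\ell_i$. Since $|\nabla\sigma_i|\le|\nabla\ell_i|/\B+|\nabla r_i|/\A$, this proves \eqref{QV}.

\smallskip
\emph{Step 2.} For bounded $f$, summation by parts gives
\begin{equation}\label{parts}
\EE\big[(1-\sigma_i(h_i))f(h_i)\big]=\sum_{h\ge0}\big(P_i(h)-P_i(h-1)\big)f(h)=-\EE[\nabla f(h_i)].
\end{equation}
Let $u_i=\max(1-\sigma_i,0)$; below, all functions are evaluated at $h_i$. Take $f=u_i^3$ in \eqref{parts}. By convexity of the cube, $-\nabla(u_i^3)\le3u_i^2|\nabla\sigma_i|$. So the Cauchy--Schwarz inequality yields
\[
\EE[u_i^4]\le9\,\EE\big[(\nabla\sigma_i)^2\big].
\]
Next take $f(h)=q^h$. By H\"older's inequality and $q^{4h/3}\le q^h$,
\[
(1-q)\EE[q^{h_i}]\le\EE[u_iq^{h_i}]\le\big(\EE[u_i^4]\big)^{1/4}\big(\EE[q^{h_i}]\big)^{3/4}.
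\]
Therefore $\EE[q^{h_i}]\le9(1-q)^{-4}\EE[(\nabla\sigma_i)^2]$. The lemma now follows from \eqref{lift} and \eqref{QV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, $\mu_N^0$ is proportional to $\Phi^0$, and $\mu_N$ is proportional to $\Phi(\vv\tau)=\Phi^0(\vv\tau)\EE_{\vv\tau}[W(z)]$. It suffices to bound $\EE_{\vv\tau}[W(z)]$ above and below by positive constants that depend only on $\A,\B,q$, since the normalizations are then comparable too. This is immediate if $z=1$, and it follows from Proposition \ref{P:size} if $q=0$.

Otherwise, \eqref{size} allows us to replace $W(z)$ by $\Lambda^p$. Since $T\le2Y(q)$, inequality \eqref{Lambda-bd} gives
\[
1\le\Lambda\le2Y(q)/q .
\]
If $z<1$, then $p<0$, and Jensen's inequality gives $(\EE_{\vv\tau}[\Lambda])^p\le\EE_{\vv\tau}[\Lambda^p]\le1$. Here Lemma \ref{L:fan} applies. If $z>1$, then $p>0$, and we choose an integer $K\ge\max(2,p)$. Then $\nu=z^{-1/K}\ge q$, so $1\le\Lambda^p\le(2/q)^pY(\nu)^K$, and Lemma \ref{L:shock} applies. This proves \eqref{comp}.

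Finally,
\[
\psi_j(1/\A)=\frac{(1+\A)^2}{\A}\cdot\frac{\A^{1-\tau_j}}{1+\A},\qquad\psi_j(\B)=\frac{(1+\B)^2}{\B}\cdot\frac{\B^{\tau_j}}{1+\B}.
\]
So $\sum_iG(i)$ is proportional to \eqref{mix}, and the last assertion follows from Lemma \ref{L:shock}.
\end{proof}

\begin{remark}\label{Rem:a=0}
Let $\A=0$, $\C<0$ and $N\ge2$. Only pairs with $y_0=0$ contribute to \eqref{TLE}, and $W(0)=\prod_k(1-t_k)/(\theta;q)_N$. For $\vv\tau=\vv0$, only $\vv\xi=\vv0$ contributes. For $\vv\tau=(1,0,\dots,0)$, keep the single term $\vv\xi=(0,\dots,0,1)$. This gives
\[
\frac{\mu_N(1,0,\dots,0)}{\mu_N(\vv0)}\ge\frac{(1-\theta)(1-q)(1+q\C)^{N-2}}{(1+\C)^N},\qquad\text{whereas}\qquad\frac{\mu^0_N(1,0,\dots,0)}{\mu^0_N(\vv0)}=N+\B .
\]
The first ratio grows exponentially in $N$, so \eqref{comp} fails.
\end{remark}

\section{Applications}\label{Sec:Appl}
The parameters may now depend on $N$. Both proofs follow the scheme used for TASEP in \cite{BZ}, with Proposition \ref{P:size} controlling the extra factor $W$. No assumption is made on the sequences $\C_N,\D_N\in(-1,0]$.

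\subsection{Stationary measures of the open KPZ equation and of the KPZ fixed point}
Let $B$ be a Brownian motion of variance $1/2$. For real $\U,\V$ and $\kappa\in(0,\infty]$, let $X$ be a process independent of $B$ whose law is given by
\begin{equation}\label{RN}
\frac{d\PP_X}{d\PP_B}(\omega)\propto e^{-\V\omega(1)}\times\begin{cases}
\Big(\int_0^1e^{-\kappa\omega(s)}ds\Big)^{-(\U+\V)/\kappa},&\kappa<\infty,\\[4pt]
\exp\big((\U+\V)\min_{[0,1]}\omega\big),&\kappa=\infty .
\end{cases}
\end{equation}
These processes were introduced by Barraquand and Le Doussal \cite{BLD22}. For $\kappa=2$, $B+X$ is the stationary measure of the open KPZ equation with boundary parameters $\U/2,\V/2$; see \cite{DGR,SYKPZ}. For $\kappa=\infty$, it is the conjectured stationary measure of the open KPZ fixed point.

For fixed $q$, convergence of the ASEP height function to $B+X$ is due to \cite{BWW,BZ,WY}. For $\kappa=2$, convergence was proved in the fan region in \cite{CK}, and Liggett's condition was relaxed there in \cite{Him}. In the shock region, \cite{HW} gives Laplace transforms for a range of parameters, and \cite{SYKPZ} proves convergence for all $\U,\V$ under Liggett's condition. The next theorem removes that condition and includes all intermediate asymmetries.

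\begin{theorem}\label{T:fluct}
Let $\A_N=e^{-\U_N/\sqrt N}$ and $\B_N=e^{-\V_N/\sqrt N}$, where $\U_N\to\U\in\mathbb R$ and $\V_N\to\V\in\mathbb R$. Suppose that $\sqrt N(1-q_N)\to\kappa\in(0,\infty]$. Then, under $\mu_N$,
\[
\Big\{\tfrac1{\sqrt N}\big(2H_N(\floor{sN})-\floor{sN}\big)\Big\}_{s\in[0,1]}\Rightarrow\{B_s+X_s\}_{s\in[0,1]}\quad\text{in }D[0,1].
\]
\end{theorem}
\begin{proof}
By Theorem \ref{T1}, the process in question has the law of $B_N+X_N$ under $\PP_{\mathrm{TLE}}$, where
\[
B_N(s)=\frac{s_1(\floor{sN})+s_2(\floor{sN})-\floor{sN}}{\sqrt N},\qquad X_N(s)=\frac{x_{\floor{sN}}}{\sqrt N}.
\]
Under $\PP_{\mathrm{rw}}$, Donsker's theorem gives $(B_N,X_N)\Rightarrow(B,B')$, where $B'$ is an independent copy of $B$. The density of $\PP_{\mathrm{TLE}}$ with respect to $\PP_{\mathrm{rw}}$ is proportional to
\begin{equation}\label{dens}
\exp\big((\U_N+\V_N)\min X_N-\V_NX_N(1)\big)\,W(\A_N\B_N).
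\end{equation}
Let $\Gamma=\kappa^{-1}\log\int_0^1e^{-\kappa(B'_s-\min B')}ds$ if $\kappa<\infty$, and $\Gamma=0$ if $\kappa=\infty$. We will find constants $K_N>0$ such that, under $\PP_{\mathrm{rw}}$, the variables $V_N=W(\A_N\B_N)/K_N$ satisfy
\begin{equation}\label{goal}
(B_N,X_N,V_N)\Rightarrow\big(B,B',e^{-(\U+\V)\Gamma}\big),\qquad\limsup_{N\to\infty}\EE_{\mathrm{rw}}[V_N^4]<\infty .
\end{equation}
Together with \eqref{A1}, this shows that \eqref{dens} divided by $K_N$ is bounded in $L^2$, and that it converges jointly with $(B_N,X_N)$ to the right side of \eqref{RN} at $\omega=B'$. By uniform integrability, the expectations of its products with bounded continuous functionals of $(B_N,X_N)$ converge. Hence $(B_N,X_N)\Rightarrow(B,X)$ under $\PP_{\mathrm{TLE}}$, which proves the theorem.

Passing to subsequences, we may assume that $q_N$ converges. If its limit is less than $1$, then $\kappa=\infty$, and Proposition \ref{P:size} gives $\log W(\A_N\B_N)=O(N^{-1/2}\log N)$ uniformly. So \eqref{goal} holds with $K_N=1$.

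Now let $q=q_N\to1$, and take $N\ge2$ so large that $q\ge1/2$. Then $\kappa_N:=\eps\sqrt N\to\kappa$, and the exponent $p_N=-(\U_N+\V_N)/\kappa_N$ in \eqref{size} is bounded. Thus $W(\A_N\B_N)=(1+o(1))\Lambda^{p_N}$ uniformly. Put
\[
\bar w=\frac{q+\theta-\C-\D}4\in[\tfrac18,1],\qquad U_N=\frac1{N\bar w}\Big(T+\frac{q-\theta}{1-q}\Big).
\]
By \eqref{Lambda}, $U_N=\Lambda\,q(1-\theta q^{N-1})/((1-q)N\bar w)$ is a deterministic multiple of $\Lambda$. So we can choose $K_N$ such that
\[
V_N=(1+o(1))\,U_N^{p_N}=(1+o(1))\exp\big(-(\U_N+\V_N)\kappa_N^{-1}\log U_N\big).
\]
Since $\Lambda\ge1$ and $1-\theta q^{N-1}\ge1-q$, we have $U_N\ge1/(2N)$. Also $-1\le(q-\theta)/(1-q)\le1/(1-q)=o(N)$. Hence, for large $N$,
\begin{equation}\label{U}
U_N=\frac T{N\bar w}+o(1),\qquad\frac{\max(T,2)}{4N}\le U_N\le9 .
\end{equation}

Let $\Delta_N=N^{-1}\max_{i<j}|\sum_{k=i+1}^j(w_k-\bar w)|$. By \eqref{A2}, $\Delta_N\to0$ in probability. By Skorokhod's representation theorem, we may assume that almost surely $\Delta_N\to0$ and $(B_N,X_N)\to(B,B')$ uniformly. Then $t_k=w_ke^{-\kappa_N\hat y_k}$, where $\hat y_k=\min(y_{k-1},y_k)/\sqrt N$ differs from $B'_{k/N}-\min B'$ by $o(1)$, uniformly in $k$.

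If $\kappa<\infty$, approximate the continuous function $e^{-\kappa(B'-\min B')}$ by step functions. Since $\Delta_N\to0$, we get $T/(N\bar w)\to e^{\kappa\Gamma}$. If $\kappa=\infty$, fix $\eta>0$ and choose an interval $I$ of positive length on which $B'-\min B'<\eta$. For large $N$, we get $T/N\ge e^{-2\eta\kappa_N}|I|/16$. In both cases \eqref{U} yields $\kappa_N^{-1}\log U_N\to\Gamma$. This proves the first part of \eqref{goal}.

For the second part, \eqref{U} shows that $U_N^{p_N}$ is bounded when $p_N\ge0$. Suppose that $p_N<0$. If $\Delta_N\le1/16$, then $T\ge q^{y^*}N/16$, and therefore
\[
U_N^{p_N}\le64^{|p_N|}\exp\big(|\U_N+\V_N|\,y^*/\sqrt N\big).
\]
Since $y^*\le2\max_j|x_j|$, the right side has bounded moments by \eqref{A1}. On the event $\Delta_N>1/16$, whose probability is exponentially small by \eqref{A2}, we use $U_N^{p_N}\le(2N)^{|p_N|}$.
\end{proof}

\subsection{Large deviations}
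The rate function for the height profile of ASEP was computed by Derrida, Lebowitz and Speer \cite{DLS}. The large deviation principle was proved for TASEP in \cite{BZ}, and for fixed rates in the fan region in \cite{HY}. An extension to the shock region under Liggett's condition is announced in \cite{HY}; see also \cite{SY1}.

Let $\mathcal A$ be the set of absolutely continuous functions $f$ on $[0,1]$ with $f(0)=0$ and $0\le f'\le1$ almost everywhere. Put $\mathsf h(u)=u\log u+(1-u)\log(1-u)$ and $\mathsf m=\max(1,\A,\B)$. For $f\in\mathcal A$, define
\begin{multline}\label{rate}
\mathcal I(f)=\inf_{g\in\mathcal A}\Big\{\int_0^1\big(\mathsf h(f')+\mathsf h(g')\big)ds+\log(\A\B)\min_{[0,1]}(f-g)-\big(f(1)-g(1)\big)\log\B\Big\}\\
-\log\frac{\mathsf m}{(1+\mathsf m)^2},
\end{multline}
and let $\mathcal I(f)=\infty$ otherwise. Let $\widetilde H_N\in C[0,1]$ be the linear interpolation of the points $(j/N,H_N(j)/N)$. By \cite[Section 3.2]{BZ}, for $\A,\B>0$ the sequence $\widetilde H_N$ satisfies, under $\mu_N^0$, the large deviation principle in $C[0,1]$ with speed $N$ and good rate function $\mathcal I$.

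\begin{theorem}\label{T:LDP}
Fix $\A,\B>0$ and suppose that $N(1-q_N)\to\infty$. Then, under $\mu_N$, the sequence $\widetilde H_N$ satisfies the large deviation principle in $C[0,1]$ with speed $N$ and good rate function \eqref{rate}.
\end{theorem}
\begin{proof}
Let $\eta_N$ be the maximum of $|\log W(\A\B)|$ over all pairs of lines. Since $N\eps\ge N(1-q_N)\to\infty$, Proposition \ref{P:size} gives $\eta_N=o(N)$. By Theorem \ref{T1}, $e^{-2\eta_N}\mu_N^0\le\mu_N\le e^{2\eta_N}\mu_N^0$. Hence the large deviation bounds for $\mu_N^0$ hold for $\mu_N$.
\end{proof}

The case $\A\B=0$ with fixed rates is covered by \cite{HY}. So the large deviation principle now holds for all fixed $\alpha,\beta>0$, $\gamma,\delta\ge0$ and $0\le q<1$. We do not treat $1-q_N$ of order $1/N$, where the computation in \cite{ED} gives a different rate function.

\section{Comparison with previous results}\label{Sec:old}
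Under Liggett's condition, \eqref{t-def} gives $t_k=q^{y_{k-1}+1}$ for $k\le m$ and $t_k=q^{y_k+1}$ for $k>m$, while $v(n)=(1-q^{n+1})/(1-q)$. So \eqref{series} becomes
\[
\frac{(q^2;q)_N}{(1-q)^N}\,W(z)=(z;q)_{N+2}\sum_{n=0}^\infty z^n\prod_{j=0}^N\frac{1-q^{n+y_j+1}}{1-q}.
\]
The right side is the polynomial introduced by Bryc \cite{Bryc}. It depends only on the numbers of visits of $y$ to each level. For general $\C,\D$, the polynomial $W$ also depends on the types of the steps.

The interpretation of Bryc's polynomial as the generating function of a Markov chain is due to Schmid and Yang \cite{SY1}, who used a birth--death chain. Lemma \ref{L:pos} is a five-parameter counterpart of their result, with a chain that only moves up. They also estimate their chain through the transformation $j\mapsto q^{-j}$ in \cite{SYKPZ}; this corresponds to our use of $\Lambda=\EE[q^{-J}]$. The idea of comparing the ASEP and TASEP ensembles appears in \cite{HY,SY1}. The moment bound of \cite{SY1} averages over both lines, whereas Theorem \ref{T2} needs Lemmas \ref{L:shock} and \ref{L:fan}, which hold for every top line.

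For $\A\B>1$, it is shown in \cite[Section 4]{BZ} that \eqref{rate} agrees with the formula of \cite{DLS}, which is a minimum over the position of a shock. The sum over $i$ in \eqref{mix} is a finite-$N$ form of that minimum, accurate up to a constant factor. Exact mixtures of Bernoulli shock measures are known on the curves $\A\B q^k=1$, where the matrix algebra has finite-dimensional representations \cite{MS,Schutz}. Theorem \ref{T2} shows that, up to a constant factor, a mixture with a single shock describes the whole shock region.

\appendix
\section{Two bounds for random walks}
\begin{lemma}
For all $\lambda>0$ and $\eta>0$,
\begin{gather}
\sup_N\EE_{\mathrm{rw}}\Big[\exp\big(\lambda\max_j|x_j|/\sqrt N\big)\Big]<\infty,\label{A1}\\
\PP_{\mathrm{rw}}(\Delta_N>\eta)\le4Ne^{-N\eta^2/8}.\label{A2}
\end{gather}
\end{lemma}
\begin{proof}
The sequence $(x_j)$ is a martingale with $\EE_{\mathrm{rw}}[e^{ux_N}]\le e^{u^2N/2}$ for real $u$. Apply Doob's $L^2$ inequality to the submartingales $\exp(\pm\lambda x_j/(2\sqrt N))$. This bounds the expectation in \eqref{A1} by $8e^{\lambda^2/2}$.

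Each row of the table \eqref{t-def}, if used for all $k$, defines under $\PP_{\mathrm{rw}}$ an i.i.d.\ sequence with values in $[0,1]$ and mean $\bar w$. Splitting at $m$, we can write any sum $\sum_{k=i+1}^j(w_k-\bar w)$ as a signed sum of at most four centered partial sums of these two sequences. So if $\Delta_N>\eta$, then one of the $2N$ centered partial sums exceeds $N\eta/4$ in absolute value. By Hoeffding's inequality, each does so with probability at most $2e^{-N\eta^2/8}$.
\end{proof}

\end{document}
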